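# A note on complete quotient algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the consistency strength of a countably complete ideal with a complete quotient algebra, and we obtain such an ideal on $\omega_1$ in a generic extension of $L$.

## Introduction

By an *ideal* on a set $X$ we mean a proper countably complete ideal that contains all singletons. For a stationary $S\subseteq\omega_1$, let $NS_S$ be the ideal of all $T\subseteq\omega_1$ such that $T\cap S$ is nonstationary.

Sikorski [11] asked in 1949 whether the Boolean algebra $\mathcal P(X)/I$ can be complete for an ideal $I$. It can if there is a measurable cardinal, or an $\aleph_2$-saturated ideal on $\omega_1$. Kanamori and Shelah [10] proved that if $\kappa\ge\omega_3$ carries a $\kappa$-complete ideal with a complete quotient, then there is an inner model with a measurable cardinal. From a Woodin cardinal they constructed a model in which $2^{\aleph_1}=\aleph_3$ and some ideal on $\omega_1$ has a complete quotient.

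This leaves open whether a complete quotient on $\omega_1$ needs a measurable cardinal, and hence what the strength of a positive answer to Sikorski's question is. All earlier constructions known to us use at least a measurable. We show that the exact hypothesis is the following, which is compatible with $V=L$.

$(*)$ The ordinals $\kappa<\delta$ are inaccessible in $L$, and in some generic extension there is a map $j:\mathcal P(L_\kappa)\cap L\to\mathcal P(L_\delta)\cap L$ such that for all $A_1,\dots,A_n$ in its domain,
$$(L_\kappa,\in,A_1,\dots,A_n)\prec(L_\delta,\in,j(A_1),\dots,j(A_n)).$$

**THEOREM.** (a) *Assume $V=L$, let $\kappa$ and $\delta$ satisfy $(*)$, and let $\lambda$ be regular with $\kappa<\lambda<\delta$. There is a generic extension, preserving the cardinals in $[\kappa,\lambda]$, in which $\kappa=\omega_1$, $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\lambda^+$, and for some stationary $S$ the algebra $\mathcal P(\omega_1)/NS_S$ is isomorphic to the completion of $\mathrm{Col}(\omega,\lambda)$.*

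(b) *If some ideal has a complete quotient, then there are $\kappa$ and $\delta$ that satisfy $(*)$.*

*Thus a positive answer to Sikorski's question is equiconsistent with $(*)$.*

**Remarks**

1. Hypothesis $(*)$ is a statement about $L$. Let $g$ be generic for $\mathrm{Col}(\omega,(\kappa^+)^L)$ over a model containing $j$, and enumerate $\mathcal P(L_\kappa)\cap L$ in type $\omega$ in $L[g]$. The finite approximations to $j$ form a tree in $L[g]$. This tree is ill-founded, so it has a branch in $L[g]$. By homogeneity, every such collapse of $L$ contains a map as in $(*)$.

2. The hypothesis is a virtual large cardinal axiom in the sense of [6]. If $0^\#$ exists, it is witnessed by any nontrivial elementary $j:L\to L$. Its consistency already follows from an $\omega$-Erdős cardinal. Indeed, shifting $\omega$ indiscernibles gives a nontrivial elementary embedding of a countable $L_\beta\models\mathrm{ZFC}$ into itself, and the tree argument of Remark 1 shows that $(*)$ holds in $L_\beta$.

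3. For $\lambda=\kappa^+$ we get the conclusion of Kanamori and Shelah, together with CH, from the optimal hypothesis. The model has no inner model with a measurable cardinal, so by [8] the ideal is not precipitous. The value $\aleph_3$ cannot be lowered: if $2^{\aleph_1}=\aleph_2$, then a complete quotient on $\omega_1$ has no antichain of size $\aleph_2$, so the ideal is saturated and therefore precipitous.

4. The method comes from Jech and Shelah [9]. They add functions on $\omega_1$ by countable conditions and then destroy stationary sets with countable support. This works because, at the height of a countable model, the values of the new functions can still be prescribed. They prescribe ordinals, and get a generic ultrapower with a long well-founded part without large cardinals. We prescribe truth values, at the critical point of an ultrapower that need not be well-founded. Each element of the Boolean algebra receives a new set, which is made to contain the critical point exactly when that element is in the generic filter.

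5. Other ingredients are also borrowed. Turning an ideal into the nonstationary ideal by shooting clubs is from [8], and altering a generic function at the critical point is due to Woodin (see [2]). The use of a symmetric ground model, with the image of the generic built by recursion, comes from Woodin's construction of a dense ideal from an almost huge cardinal (see [3], [4]). Here we replace his master conditions by external objects, of which the ultrapower sees only one piece at a time. Partially well-founded generic ultrapowers are studied in [5].

6. We do not determine the strength of an $\omega_2$-complete ideal on $\omega_2$ with a complete quotient, nor that of the case $S=\omega_1$.

For forcing, generic ultrapowers and the covering lemma we refer to [7]. $HC$ is the set of hereditarily countable sets.

Let $\mu$ be inaccessible in $L$. A model $W\supseteq L$ of ZFC is a *Solovay model at $\mu$* if $\omega_1^W=\mu$ and every real of $W$ lies in a generic extension of $L$ by a poset of size less than $\mu$. By a lemma of Woodin (see [1]), $W$ then has the same reals as some extension of $L$ by $\mathrm{Col}(\omega,{<}\mu)$.

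Solovay's factor lemma and the homogeneity of the collapse [12] now give the following. Every finite tuple from $HC^W$ has the form $\dot x^g$, where $\dot x\in L_\mu$ and $g\in W$ is $L$-generic for some $\mathrm{Col}(\omega,\beta)$, $\beta<\mu$. Moreover, for each formula $\varphi$ there is a formula $\varphi'$, independent of $\mu$ and $W$, such that for every finite list $\vec A$ of constructible subsets of $L_\mu$,
$$(HC^W,\in,\vec A)\models\varphi(\dot x^g)\iff \exists p\in g\ \ (L_\mu,\in,\vec A)\models\varphi'(\beta,p,\dot x).\tag{1}$$

## Construction of the model

Let $\kappa,\lambda,\delta$ be as in (a). Take $E$ generic over $L$ for $\mathrm{Col}(\lambda,{<}\delta)$, and $K$ generic over $L[E]$ for $\mathrm{Col}(\omega,{<}\kappa)$. In $L[E][K]$ we have
$$\kappa=\omega_1=2^{\aleph_0},\qquad \lambda^\kappa=\lambda,\qquad 2^\lambda=\lambda^+=\delta .$$
Since $E$ adds no subsets of $\kappa$, the models $L[E][K]$ and $L[K]$ have the same set $R$ of reals. Call their common set of hereditarily countable sets $HC_0$.

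Our ground model is $M_0=L(R)[E]$, a model of ZF. It contains every countable sequence of ordinals from $L[E][K]$. There is a surjection $F:\mathrm{Ord}\times R\to M_0$ definable in $M_0$ from $E$.

In $M_0$ we shall define an iteration $P$ of length $\delta$. It adds the set $S$, Cohen subsets of $\kappa$, and closed unbounded sets. Its first step also restores the axiom of choice. At the same time we define, in a further extension by $\mathrm{Col}(\omega,\lambda)$, an ultrafilter $U$ on the subsets of $\kappa$ added so far. The Cohen sets make the map $T\mapsto\|T\in\dot U\|$ surjective, and the closed unbounded sets make its kernel equal to $NS_S$.

### Definition of the embedding

Fix a map $j$ as in $(*)$. Let $W$ be a Solovay model at $\delta$ that contains $j$ and has $M_0$ as a definable inner model.

**Lemma 1.** *There are a model $N_W$, possibly ill-founded, and an elementary embedding $i:M_0\to N_W$, both definable in $W$, such that:*

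(i) *$HC^{N_W}=HC^W$, the map $i$ is the identity on $HC_0$, and $i(\kappa)=\delta$;*

(ii) *if $W\subseteq W'$ are two such models, then $N_W$ is canonically an elementary submodel of $N_{W'}$, with the same $i$.*

*Proof.* By (1) and $(*)$, for all constructible $\vec A\subseteq L_\kappa$,
$$(HC_0,\in,\vec A)\prec(HC^W,\in,j(\vec A))\prec(HC^{W'},\in,j(\vec A)).\tag{2}$$

Let $Y\subseteq HC_0$ belong to $M_0$. Then $Y$ is definable in $L[E][K]$ from $E$, an ordinal and a real $r$. The factor lemma and homogeneity apply over $L[E]$ too. So if $(x,r)=\dot z^g$, with $g$ generic for $\mathrm{Col}(\omega,\beta)$ and $\beta<\kappa$, then some $p\in g$ decides over $L[E]$ whether $x\in Y$. Let $A$ be the set of triples $(\beta,p,\dot z)$ for which the decision is positive. This is a subset of $L_\kappa$ in $L[E]$, so it is constructible. Hence $Y$ is definable from $r$ over $(HC_0,\in,A)$.

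Let $Y^W$ be the set with the same definition over $(HC^W,\in,j(A))$. By (2), $Y^W$ does not depend on the definition chosen, and (2) remains true with $\vec Y,\vec Y^W,\vec Y^{W'}$ as the predicates.

The model $N_W$ consists of equivalence classes $[f,a]$, where $f\in M_0$ is a function on $HC_0$ and $a\in HC^W$. For atomic $\varphi$ we define $N_W\models\varphi([f_1,a_1],\dots,[f_n,a_n])$ to mean
$$(a_1,\dots,a_n)\in\{\vec x: M_0\models\varphi(f_1(x_1),\dots,f_n(x_n))\}^W .$$

The same equivalence holds for all formulas, by induction. Only the existential step needs an argument, since $M_0$ does not satisfy choice. Let $Y=\{x:\exists y\,\varphi(f(x),y)\}$ and $a\in Y^W$. For $x\in Y$ let $\xi(x)$ be least such that $\varphi(f(x),F(\xi(x),r))$ holds for some real $r$, and put $f'(x,r)=F(\xi(x),r)$. Put
$$Y'=\{(x,r):x\in Y\text{ and }\varphi(f(x),f'(x,r))\}.$$
The sentence $\forall x\in Y\,\exists r\,(x,r)\in Y'$ transfers to $HC^W$. So $[f',(a,r)]$ is a witness for some $r\in HC^W$.

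Let $i$ be given by the constant functions. If $f$ maps into $HC_0$, then $[f,a]=[\mathrm{id},f^W(a)]$. Thus $a\mapsto[\mathrm{id},a]$ identifies $HC^W$ with $HC^{N_W}$, and (i) follows. Part (ii) follows from the second half of (2). $\square$

We write $N$ for $N_W$, and identify an element of $N$ with the set of its $N$-members when convenient. Suppose that $X\in L[E]$ is a set of ordinals of size at most $\kappa$ there. Then $N$ has an injection of $i(X)$ into $\delta$, so (i) gives:

(3) Every countable partial function from $i(X)\times\delta$ to $2$ that lies in $W$ belongs to $N$. So does every $\omega$-sequence in $W$ of such functions.

This is the only closure property of $N$ that we use.

### Definition of $P$

The posets $P_\alpha$, $1\le\alpha\le\delta$, are defined in $M_0$ by recursion, with only $E$ and ordinals as parameters. For each even $\beta>0$, limit ordinals included, the recursion supplies a set $X_\beta\subseteq\beta$ and a name $\dot T_\beta$ for a subset of $\kappa$. They will be specified below.

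Call $X\subseteq\delta$ *hereditary* if $0\in X$ and $X_\beta\subseteq X$ for every even $\beta>0$ in $X$. A *support* is a hereditary set that belongs to $L[E]$ and has size at most $\kappa$ there. Each $X_\beta$ will be a support.

A condition in $P_\alpha$ is a function $p:a\times(\eta+1)\to2$ such that

- $a$ is a countable subset of $\alpha$ with $0\in a$;
- the ordinal $\eta$, called the *height* of $p$, is less than $\kappa$;
- for each even $\beta>0$ in $a$, the set $p_\beta=\{\xi:p(\beta,\xi)=1\}$ is closed, and $p{\restriction}X_\beta$ forces $p_\beta\cap\dot S\cap\dot T_\beta=\emptyset$.

Conditions are ordered by extension. Here $p{\restriction}X$ is the restriction of $p$ to the rows in $X$, and $\dot S$ names the set whose characteristic function is row $0$. For hereditary $X$, let $P(X)$ be the set of conditions with $a\subseteq X$. The name $\dot T_\beta$ will be a $P(X_\beta)$-name. Put $P=P_\delta$.

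We use two operations on conditions.

- If $r\le p{\restriction}X$ and $r\in P(X)$, let $p+r$ be the function with the rows of $p$ and $r$ and the height of $r$ that extends both and is $0$ elsewhere.
- If $p_0\subseteq p_1\subseteq\cdots$ and the heights are eventually constant, let $\lim p_n$ be the union. Otherwise let $\eta$ be the supremum of the heights, and add to the union a column at $\eta$, with $0$ in row $0$ and $1$ in all other rows.

**Lemma 2.** *Let $X\subseteq Y\subseteq\alpha$ be hereditary.*

(i) *If $p\in P(Y)$, then $p{\restriction}X\in P(X)$, and $p+r\in P(Y)$ for every $r\le p{\restriction}X$ in $P(X)$. Hence $P(X)$ is a complete suborder of $P(Y)$.*

(ii) *If $p_0\subseteq p_1\subseteq\cdots$ are in $P(Y)$, then so is $\lim p_n$.*

(iii) *In $L[E][K]$, the poset $P_\alpha$ is $\omega$-closed and $\kappa^+$-c.c. Every $P_\alpha$-name in $M_0$ for a function from $\kappa$ to $\kappa$ is equivalent to a $P(Z)$-name in $M_0$, for some support $Z\subseteq\alpha$.*

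*Proof.* The requirement at row $\beta$ involves only that row and the rows in $X_\beta$. It is preserved when the rows in $X_\beta$ are strengthened and when row $\beta$ is extended by zeros. Induction on $\beta$ gives (i).

The same induction gives (ii). If a column $\eta$ is added, then each even row is closed and $\eta\notin\dot S$ is forced.

Two conditions of the same height that agree on their common rows have their union as a common extension. So the chain condition follows from CH and the $\Delta$-system lemma.

Given a name $\dot f$, choose in $L[E][K]$, for each $\xi<\kappa$, a maximal antichain deciding $\dot f(\xi)$. These antichains involve at most $\kappa$ rows, which are covered by a set of size $\kappa$ in $L[E]$. The map $\beta\mapsto X_\beta$ is in $L[E]$ by homogeneity, so we can enlarge this set to a support $Z\subseteq\alpha$. The required name is
$$\{(p,\xi,\nu):p\in P(Z),\ p\Vdash\dot f(\xi)=\nu\}.\qquad\square$$

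From now on, a *$P(Z)$-name* is a name in $M_0$ of this form. Sets are identified with their characteristic functions.

Let $H:\delta\times\kappa\to2$ be generic for $P$ over $L[E][K]$, and put $M_\alpha=M_0[H{\restriction}\alpha]$. Row $0$ gives $S$, an odd row $\beta$ gives a set $A_\beta$, and an even row $\beta>0$ gives a closed set $C_\beta$ disjoint from $S\cap T_\beta$. Each $C_\beta$ is unbounded, since any condition can be extended by a column with $0$ in row $0$ and $1$ in the other rows.

By genericity, $S$ codes every real in $R$. So for $\alpha\ge1$ the model $M_\alpha=L[E,H{\restriction}\alpha]$ satisfies ZFC and has a canonical wellordering. By Lemma 2 its reals are $R$, it has the same cardinals $\ge\kappa$ as $L[E]$, and it satisfies $\kappa=\omega_1=2^{\aleph_0}$ and $2^\lambda=\delta$. The argument for Lemma 2(iii), with $\lambda$ antichains, shows that every subset of $L_\lambda$ in $M_\delta$ lies in some $M_\alpha$ with $\alpha<\delta$.

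Let $G$ be generic for $\mathrm{Col}(\omega,\lambda)$ over $L[E][K][H]$. Using Remark 1, let $j$ be the least map in $L[G]$ that satisfies $(*)$. For $1\le\alpha<\delta$ put $W_\alpha=M_\alpha[G]$.

Each $W_\alpha$ is a Solovay model at $\delta$. Clearly its $\omega_1$ is $\delta$. The forcing that adds $K$, $H{\restriction}\alpha$ and $G$ has a dense subset of size $\lambda$ in $L[E]$. By the $\delta$-c.c. of $\mathrm{Col}(\lambda,{<}\delta)$, this subset and any given name for a real lie in $L[E{\restriction}\gamma]$ for some $\gamma<\delta$. So every real of $W_\alpha$ lies in a small generic extension of $L$. Thus Lemma 1 applies, and the models $N_{W_\alpha}$ form an elementary chain.

### Definition of $U$

Let $1\le\alpha<\delta$, and work in $W_\alpha$. An *$\alpha$-approximation* is a function $q:a\times(\eta+1)\to2$, where $a\subseteq i(\alpha)$ is countable and $\kappa\le\eta<\delta$, such that:

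(4) for every support $X\subseteq\alpha$, the restriction $q{\restriction}i(X)$ is a condition in $i(P(X))$;

(5) $q(0,\kappa)=1$, and $q(i(\beta),\xi)=H(\beta,\xi)$ for all $\beta<\alpha$ and $\xi<\kappa$.

The restrictions in (4) belong to $N$ by (3), although $q$ itself need not. We call $q$ *decisive* if, for every support $X\subseteq\alpha$ and every $P(X)$-name $\dot f$ for a function from $\kappa$ to $\kappa$, the condition $q{\restriction}i(X)$ decides $i(\dot f)(\kappa)$ in $N$. By Lemma 1(ii), both notions persist from $W_\alpha$ to the later models.

**Lemma 3.** (i) *If $\alpha$ is a limit ordinal and $\langle q_\beta:1\le\beta<\alpha\rangle\in W_\alpha$ is an increasing sequence of $\beta$-approximations, then some $\alpha$-approximation extends all the $q_\beta$.*

(ii) *Every $\alpha$-approximation extends to a decisive one.*

*Proof.* Suppose first that $q^0\subseteq q^1\subseteq\cdots$ is a sequence in $W_\alpha$, where $q^n$ is an $\alpha_n$-approximation and $\bigcup_n\alpha_n=\alpha$. Form $q=\lim q^n$ by the rule given for conditions. Then (5) holds.

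Let $X\subseteq\alpha$ be a support. Each $X\cap\alpha_n$ is a support, so $q^n{\restriction}i(X)\in i(P(X))$. By (3), the sequence of these restrictions belongs to $N$, and its limit there is $q{\restriction}i(X)$. Lemma 2(ii), applied in $N$, gives (4). Since $\alpha$ is countable in $W_\alpha$, this proves (i).

For (ii), let $q$, $X$ and $\dot f$ be given. In $N$, choose $r\le q{\restriction}i(X)$ in $i(P(X))$ that decides $i(\dot f)(\kappa)$. Form $q+r$ by the rule given for conditions. For every support $Y$ with $X\subseteq Y\subseteq\alpha$,
$$(q+r){\restriction}i(Y)=(q{\restriction}i(Y))+r,$$
and this is a condition by Lemma 2(i) in $N$. Every support in $\alpha$ is contained in such a $Y$. Hence $q+r$ is an $\alpha$-approximation.

There are at most $\lambda^\kappa=\lambda$ pairs $(X,\dot f)$, so they form a countable set in $W_\alpha$. Treat them one after another and take the limit. $\square$

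For a decisive $\alpha$-approximation $q$, let $U(q)$ be the set of all $T\subseteq\kappa$ in $M_\alpha$ such that, for some support $X\subseteq\alpha$ and some $P(X)$-name $\dot T$ for $T$,
$$q{\restriction}i(X)\Vdash\kappa\in i(\dot T).$$

**Corollary.** *$U(q)$ is an ultrafilter on $\mathcal P(\kappa)\cap M_\alpha$ that contains $S$ and every closed unbounded set in $M_\alpha$. If $\alpha\le\alpha'$ and $q'\supseteq q$ is a decisive $\alpha'$-approximation, then $U(q)=U(q')\cap M_\alpha$.*

*Proof.* If $p\in P(X)$ and $p\subseteq H$, then $i(p)$ is obtained from $p$ by renaming each row $\beta$ as $i(\beta)$. So (5) gives
$$q{\restriction}i(X)\le i(p).\tag{6}$$

Any finitely many names can be regarded as names over one support, and by Lemma 2(i) enlarging the support does not change a decision. Any Boolean relation that holds between the sets they name is forced by some $p\subseteq H$. By (6) and elementarity, $q{\restriction}i(X)$ forces the same relation between the images of the names. Therefore membership in $U(q)$ does not depend on the name, and $U(q)$ is an ultrafilter. The last assertion of the Corollary follows as well.

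We have $S\in U(q)$ because $q(0,\kappa)=1$. No bounded set is in $U(q)$, because $i$ fixes the ordinals below $\kappa$.

Let $f\in M_\alpha$ be regressive on a set in $U(q)$. By (6), the value decided for $i(\dot f)(\kappa)$ is some $\nu<\kappa$. Since $i(\nu)=\nu$, we get $f^{-1}\{\nu\}\in U(q)$. If a closed unbounded $C$ were not in $U(q)$, we could apply this to $\xi\mapsto\sup(C\cap\xi)$ on the complement of $C$. That would put a bounded set in $U(q)$. $\square$

We now give the recursion. It defines $P_\alpha$ and an increasing sequence of decisive $\alpha$-approximations $q_\alpha\in W_\alpha$. Every choice is the least one in the canonical wellordering of the model concerned. Thus $q_\alpha$ is given by one definition from $E$, $H{\restriction}\alpha$ and $G$, valid for all generics. In particular, $U_\alpha=U(q_\alpha)$ has a canonical $\mathrm{Col}(\omega,\lambda)$-name $\dot U_\alpha\in M_\alpha$.

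Fix in $L$ an assignment of a pair $(\gamma,\xi)$, with $1\le\gamma\le\alpha$ and $\xi<\delta$, to each $\alpha$ with $1\le\alpha<\delta$. Arrange that every pair occurs at unboundedly many even and unboundedly many odd $\alpha$. Let $x_\alpha$ be the $\xi$th term in the least enumeration in type $\delta$ of $\mathcal P(L_\lambda)$ in $M_\gamma$. Then each subset of $L_\lambda$ in $M_\delta$ occurs as $x_\alpha$ at unboundedly many $\alpha$ of each parity.

Let $q_1$ be a decisive extension of the function on $\{0\}\times(\kappa+1)$ that agrees with $H$ below $\kappa$ and has value $1$ at $\kappa$. At limit stages use Lemma 3.

Given $q_\alpha$, we first define step $\alpha$ of the iteration. Nothing is needed if $\alpha$ is odd. If $\alpha$ is even, let
$$T_\alpha=\begin{cases}x_\alpha&\text{if $x_\alpha\subseteq\kappa$ and, over $M_\alpha$, every condition forces $x_\alpha\notin\dot U_\alpha$,}\\ \emptyset&\text{otherwise.}\end{cases}$$
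This set is defined in $M_\alpha$, without $G$, so it has a canonical $P_\alpha$-name in $M_0$. Let $X_\alpha$ be the least support that Lemma 2(iii) provides for this name, and let $\dot T_\alpha$ be the resulting $P(X_\alpha)$-name. This defines $P_{\alpha+1}$.

In $W_{\alpha+1}$, extend $q_\alpha$ to $q^+$ by adding the row $i(\alpha)$, which is not yet in its domain. Below $\kappa$ the new row is row $\alpha$ of $H$, and above $\kappa$ it is $0$. At $\kappa$ we prescribe
$$q^+(i(\alpha),\kappa)=1\iff \alpha\text{ is even, or }x_\alpha\cap G\ne\emptyset.\tag{7}$$

We check that $q^+$ is an $(\alpha+1)$-approximation. The only point at issue is the requirement on the new row when $\alpha$ is even. That row is the closed set $C_\alpha\cup\{\kappa\}$.

- For $\xi\in C_\alpha$, some $p\subseteq H$ in $P(X_\alpha)$ forces $\xi\notin\dot S\cap\dot T_\alpha$. By (6), $q_\alpha{\restriction}i(X_\alpha)$ forces $\xi\notin i(\dot S\cap\dot T_\alpha)$.
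- Since $T_\alpha\notin U_\alpha$ and $q_\alpha$ is decisive, the same condition forces $\kappa\notin i(\dot T_\alpha)$.

So (4) holds. Let $q_{\alpha+1}$ be a decisive extension of $q^+$. This completes the recursion.

It remains to compute the quotient in $M_\delta$. This model lies between $L$ and a generic extension of $L$ and satisfies ZFC, so it is itself a generic extension of $L$. Let $B$ be the completion of $\mathrm{Col}(\omega,\lambda)$ in $M_\delta$, and let $\dot U$ name $\bigcup_\alpha U_\alpha$. By the Corollary, $\dot U$ is forced to be an ultrafilter on $\mathcal P(\kappa)\cap M_\delta$ that contains $S$ and all closed unbounded sets of $M_\delta$. Hence
$$h(T)=\|T\in\dot U\|$$
is a homomorphism from $\mathcal P(\kappa)$ to $B$ whose kernel contains $NS_S$. In particular, $S$ is stationary. If $T\in M_\alpha$, then a condition forces $T\in\dot U$ over $M_\delta$ exactly when it forces $T\in\dot U_\alpha$ over $M_\alpha$.

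Suppose that $h(T)=0$. Take an even $\alpha$ with $x_\alpha=T$. Then $T_\alpha=T$, so $C_\alpha$ is disjoint from $S\cap T$. Thus the kernel of $h$ is $NS_S$.

Let $b\in B$, and let $x$ be the set of conditions in $\mathrm{Col}(\omega,\lambda)$ below $b$. Take an odd $\alpha$ with $x_\alpha=x$. By (7), $A_\alpha\in U$ if and only if $G$ meets $x$. So $h(A_\alpha)=b$, and $h$ is onto.

Therefore $\mathcal P(\omega_1)/NS_S\cong B$. Since $|B|=2^\lambda=\delta$, we also have $2^{\aleph_1}=\delta=\lambda^+$. This proves (a). $\square$

## The lower bound

Let $I$ be an ideal on $X$ with $\mathcal P(X)/I$ complete. Let $G$ be generic for this algebra, and let $j:V\to N$ be the generic ultrapower. We identify the well-founded part of $N$ with its transitive collapse.

Let $\kappa$ be the least ordinal such that some $f:X\to\kappa$ in $V$ is constant on no set in $G$. It exists because $I$ contains the singletons. It is a cardinal of $V$, and it is uncountable because $I$ is countably complete. The map $j$ is the identity on $L_\kappa$, and $[f]$ is a member of $j(\kappa)$ above all the ordinals less than $\kappa$. Completeness gives:

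(8) If $\mu<\kappa$, then every subset of $\mu$ in $V[G]$ belongs to $N$.

Indeed, given a name $\dot z$, choose for each $\xi<\mu$ a set $Z_\xi\subseteq X$ that represents $\|\xi\in\dot z\|$. Then $x\mapsto\{\xi<\mu:x\in Z_\xi\}$ represents $z$ in the ultrapower.

*Suppose first that $\kappa=\mu^+$ in $V$.* In $N$, each proper initial segment of $j(\kappa)$ is isomorphic to an ordering of a subset of $\mu$. By (8), a descending sequence in that ordering would belong to $N$. So $j(\kappa)$ is well-founded. Also by (8), $N$ contains all wellorderings of $\mu$ from $V[G]$. Hence $j(\kappa)$ is the ordinal $\delta=(\mu^+)^{V[G]}$, and $\delta>\kappa$.

If $\gamma<\kappa^+$, then $N$ has an injection of $j(\gamma)$ into $\delta$. A descending $\omega$-sequence in $j(\gamma)$ would have bounded image in $\delta$, so by (8) it would again belong to $N$. Thus $j(\gamma)$ is well-founded, and $j(L_\gamma)=L_{j(\gamma)}$.

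Every constructible $A\subseteq L_\kappa$ lies in such an $L_\gamma$. So $j(A)\in L$, and
$$(L_\kappa,\in,\vec A)\prec(L_\delta,\in,j(\vec A))$$
for all constructible $\vec A\subseteq L_\kappa$. If $L_\kappa$ had a largest cardinal, that ordinal would also be the largest cardinal of $L_\delta$. This is impossible, since $\kappa<\delta$ is a cardinal in $L$. So $\kappa$ and $\delta$ are regular limit cardinals in $L$, and $(*)$ holds.

*Suppose next that $\kappa$ is a limit cardinal.* This case falls under the theorem of [10], but we include the short argument for what we need. By Remark 2, it suffices to show that $0^\#$ exists. Assume that it does not. By (8), $\omega_1$ and $\omega_2$ are preserved in $V[G]$.

Let $D=\{A\in\mathcal P(\kappa)\cap L:f^{-1}[A]\in G\}$. We claim that the ultrapower of $L$ by $D$, formed with constructible functions, is well-founded. Otherwise there are constructible $g_n:\kappa\to\mathrm{Ord}$ with
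$$[g_0\circ f]>[g_1\circ f]>\cdots\quad\text{in }N.$$
By the covering lemma in $V[G]$, all the $g_n$ occur in a constructible sequence $\langle y_\xi:\xi<\mu\rangle$ of functions on $\kappa$, with $\mu<\omega_2$. The sequence $\langle[y_\xi\circ f]:\xi<\mu\rangle$ belongs to $N$ because $\mu<\kappa$. The sequence of indices of the $g_n$ belongs to $N$ by (8). So $N$ contains an infinite descending sequence of its own ordinals, a contradiction.

Since $D$ is nonprincipal, we obtain a nontrivial elementary embedding of $L$ into $L$. By Kunen's theorem, $0^\#$ exists in $V[G]$, and hence in $V$. This proves (b). $\square$

## References

[1] J. Bagaria and R. Bosch, Solovay models and forcing extensions, J. Symb. Logic 69 (2004), 742–766.

[2] J. Cummings, Iterated forcing and elementary embeddings, in: Handbook of Set Theory, Springer (2010), 775–883.

[3] M. Eskew, Dense ideals and cardinal arithmetic, J. Symb. Logic 81 (2016), 789–813.

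[4] M. Foreman, Ideals and generic elementary embeddings, in: Handbook of Set Theory, Springer (2010), 885–1147.

[5] M. Gitik and M. Magidor, On partially wellfounded generic ultrapowers, in: Pillars of Computer Science, Lecture Notes in Comput. Sci. 4800 (2008), 342–350.

[6] V. Gitman and R. Schindler, Virtual large cardinals, Ann. Pure Appl. Logic 169 (2018), 1317–1334.

[7] T. Jech, Set Theory, third edition, Springer (2003).

[8] T. Jech, M. Magidor, W. Mitchell and K. Prikry, Precipitous ideals, J. Symb. Logic 45 (1980), 1–8.

[9] T. Jech and S. Shelah, A note on canonical functions, Israel J. Math. 68 (1989), 376–380.

[10] A. Kanamori and S. Shelah, Complete quotient Boolean algebras, Trans. Amer. Math. Soc. 347 (1995), 1963–1979.

[11] R. Sikorski, On an unsolved problem from the theory of Boolean algebras, Colloq. Math. 2 (1949), 27–29.

[12] R. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, Annals of Math. 92 (1970), 1–56.
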